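\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\re}{Re}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\slt{\mathfrak{sl}_2}

\newtheorem{mythm}{Theorem}
\newtheorem{mylem}[mythm]{Lemma}
\newtheorem{mycor}[mythm]{Corollary}
\newtheorem{myprop}[mythm]{Proposition}

\begin{document}

\begin{frontmatter}

\title{An elementary classification of simple weight modules with
finite-dimensional weight spaces over the Schr\"odinger algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Dubsky's classification of the simple weight modules
with finite-dimensional weight spaces over the Schr\"odinger algebra in
$(1+1)$-dimensional space-time. The argument takes place in a single weight
space: a linear dependence shows that the Heisenberg generators are invertible,
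a trace shows that the central charge is nonzero, and an $\slt$-triple
identifies the module. We quote only the Poincar\'e--Birkhoff--Witt theorem and
the existence of highest weight vectors in finite-dimensional $\slt$-modules.
\end{abstract}

\end{frontmatter}

\section{Introduction and preliminaries}\label{s1}

The \emph{Schr\"odinger algebra} $\mathcal{S}$ describes the infinitesimal
symmetries of the free Schr\"odinger equation in one space variable. It is the
complex Lie algebra with basis $\{e,f,h,p,q,z\}$ and relations
\begin{gather}
[h,e]=2e,\qquad [h,f]=-2f,\qquad [e,f]=h,\label{rel1}\\
\begin{gathered}
{}[h,p]=p,\qquad [e,p]=0,\qquad [f,p]=q,\\
{}[h,q]=-q,\qquad [e,q]=p,\qquad [f,q]=0,
\end{gathered}\label{rel2}\\
[p,q]=z,\qquad [z,\mathcal{S}]=0.\label{rel3}
\end{gather}
Note that $p$, $q$ and $z$ span an ideal. We write $U$ for the enveloping
algebra of $\mathcal{S}$, and put $\N=\{0,1,2,\dots\}$ and
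$\C^*=\C\setminus\{0\}$.

A \emph{weight module} is a $U$-module $V$ on which $h$ and $z$ are
simultaneously diagonalizable. The simple weight modules with
finite-dimensional weight spaces were classified by Dubsky \cite{Du14}. Our
purpose is to derive his classification by elementary linear algebra.

The eigenspaces of $z$ are submodules, so on a simple weight module $z$ is a
scalar, the \emph{central charge}. When $z$ is a scalar, the \emph{weight
spaces} are $V_\mu=\{v\in V\mid hv=\mu v\}$, and the \emph{weights} are the
elements of $\supp(V)=\{\mu\in\C\mid V_\mu\neq0\}$. The elements $e$, $p$, $q$,
$f$ shift weights by $2$, $1$, $-1$, $-2$, respectively. A weight $\mu$ is
\emph{highest} if no $\mu+k$ with $k$ a positive integer is a weight, and
\emph{lowest} if no such $\mu-k$ is a weight. If $V$ is generated by a nonzero
$v\in V_\mu$ with $ev=pv=0$, then $V=\C[q,f]v$ by the
Poincar\'e--Birkhoff--Witt theorem, and so $\mu$ is a highest weight.

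By an \emph{$\slt$-triple} we mean linear operators $(E,F,H)$, possibly zero,
which satisfy \eqref{rel1} in place of $(e,f,h)$. For any such triple,
induction on $j\ge1$ gives
\begin{equation}\label{powers}
HF^j=F^j(H-2j),\qquad EF^j=F^jE+jF^{j-1}(H-j+1).
\end{equation}
We will also use the following textbook fact (see \cite[\S7.2]{Hu72}).

\begin{mylem}\label{sl2}
Let $(E,F,H)$ be an $\slt$-triple on a nonzero finite-dimensional complex
vector space. Then there are $n\in\N$ and a vector $v\neq0$ such that $Hv=nv$
and $Ev=F^{n+1}v=0$.
\end{mylem}

Section~\ref{s2} reviews the earlier proofs and what we take from them. The
classification is stated in Section~\ref{s3} as Theorem~\ref{main}. In
Section~\ref{s4} we recall the oscillator substitution and use it to construct
the modules. Section~\ref{s5} shows that there are no others.

\section{Known results}\label{s2}

Simple weight $\slt$-modules are classical, and the simple lowest weight
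$\mathcal{S}$-modules (hence, by symmetry, the highest weight ones) were
determined by Dobrev, Doebner and Mrugalla \cite{Do97}. As in \cite{Du14}, we
write $\mathcal{N}$ for the remaining class. Thus $L\in\mathcal{N}$ means that
$L$ is a simple weight module with finite-dimensional weight spaces, that $L$
has no highest and no lowest weight, and that $p$ and $q$ are not both zero on
$L$.

Wu and Zhu \cite{Wu13} showed that the nonzero weight spaces of a module in
$\mathcal{N}$ all have the same dimension. Dubsky's classification of
$\mathcal{N}$ combines \cite{Do97} and \cite{Wu13} with two applications of
Mathieu's twisted localization \cite{Ma00}, one for $f$ and one for $q$.

A second proof, valid for conformal Galilei algebras, is due to L\"u, Mazorchuk
and Zhao \cite{LMZ14}. The shortest earlier proof that we know is that of Liu,
Li and Wang \cite[Section~3]{LLW}, who allow any space dimension; see also
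\cite{LZ}. Both proofs have two parts. For central charge zero, they twist a
localization of the module, use the finite length of modules with bounded weight
multiplicities to find a simple submodule, and show by local nilpotence that
this submodule has a highest weight. For nonzero central charge, they factor the
module as a tensor product of a simple $\slt$-module and a simple module over
the Weyl algebra, and apply the classification of simple weight modules over the
latter. Bavula and Lu \cite{BL18a,BL18b} solve the larger problem in which
infinite-dimensional weight spaces are allowed, by determining the structure and
the simple modules of the centralizer of $h$.

None of these results is assumed below. In particular, we need no twisting,
finite length theorem or local nilpotence lemma. Nor do we need the tensor
factorization of simple modules, or any classification of infinite-dimensional
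modules. We do owe the following ideas to earlier work.
\begin{itemize}
\item The substitution in Lemma~\ref{osc} is well known, see
\cite{FKS03,LMZ14,LLW}. The model \eqref{model} is the tensor product
realization of \cite{LMZ14}.
\item Lemma~\ref{bijective} modifies an argument from
\cite[Lemma~13(b)]{Du14}, where powers of $p$ are applied to vectors
$q^{2i}e^iu$ and the central charge must be nonzero. Using $f^ie^iu$ instead
removes this restriction, and that is what lets a trace replace twisted
localization.
\item Working in one weight space is the point of view of \cite{BL18a,BL18b}.
The identity in Lemma~\ref{charge} is a form of the relation
$[eq^2,qp]=(qp)^2$ in the centralizer studied in \cite{BL18b}. Multiplying by
invertible root vectors to obtain operators of weight zero is also a known
device, see for example \cite{LL24} for $\mathfrak{sp}_{2n}$.
\end{itemize}

\section{Main result}\label{s3}

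The following is \cite[Theorem~5]{Du14}, where $B(\lambda,c,x)$ is denoted by
$B^{(q)}_x(N(\lambda,c))$.

\begin{mythm}\label{main}
Let $\lambda\in-\frac12+\N$, $c\in\C^*$ and $x\in\C^*$ with $0\le\re(x)<1$, and
put $n=\lambda+\frac12$. Let $B(\lambda,c,x)$ be the vector space with basis
$\{v_{i,j}\mid i,j\in\Z,\ 0\le j\le n\}$. The formulae
\begin{equation}\label{action}
\begin{aligned}
qv_{i,j}&=v_{i+1,j},\\
fv_{i,j}&=
\begin{cases}
v_{i,j+1},&j<n,\\
-\sum_{s=0}^{n}\frac{1}{(2c)^{n+1-s}}\binom{n+1}{s}v_{i+2(n+1-s),s},&j=n,
\end{cases}\\
zv_{i,j}&=cv_{i,j},\\
hv_{i,j}&=(\lambda-i-x-2j)v_{i,j},\\
pv_{i,j}&=-jv_{i+1,j-1}+c(i+x)v_{i-1,j},\\
ev_{i,j}&=j(\lambda+1-i-x-j)v_{i,j-1}+\tfrac12c(i+x)(i+x-1)v_{i-2,j}
\end{aligned}
\end{equation}
make $B(\lambda,c,x)$ a $U$-module, and this module belongs to $\mathcal{N}$.
Each module in $\mathcal{N}$ is isomorphic to $B(\lambda,c,x)$ for exactly one
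such triple $(\lambda,c,x)$.
\end{mythm}

In outline, the proof uses the finite dimension of a weight space of
$L\in\mathcal{N}$ three times. First, it forces a linear dependence which shows
that $p$ and $q$ are invertible on $L$. Second, it excludes central charge zero,
for which the identity would be a commutator. Third, it allows us to apply
Lemma~\ref{sl2} to an $\slt$-triple which preserves the weight space. The vector
so obtained corresponds to $v_{0,0}$.

By the definition of $\mathcal{N}$, the theorem yields the full list of
\cite[Corollary~6]{Du14}.

\begin{mycor}
A simple weight $U$-module with finite-dimensional weight spaces is a highest
weight module, a lowest weight module, one of the modules $B(\lambda,c,x)$, or
a dense $\slt$-module (one with no highest or lowest weight) on which $p$, $q$
and $z$ are zero.
\end{mycor}

\section{The oscillator substitution}\label{s4}

When the central charge is nonzero, a change of generators separates $\slt$
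from $p$ and $q$.

\begin{mylem}\label{osc}
Let $c\in\C^*$, and let $p,q$ be operators on a vector space with $[p,q]=c$.
Let $e,f,h$ and $E,F,H$ be operators on the same space, related by
\begin{equation}\label{subst}
e=E+\frac{p^2}{2c},\qquad f=F-\frac{q^2}{2c},\qquad h=H-\frac{qp}{c}-\frac12.
\end{equation}
Then $e,f,h,p,q$ and $z=c$ define a $U$-module if and only if $(E,F,H)$ is an
$\slt$-triple commuting with $p$ and $q$.
\end{mylem}

\begin{proof}
Put $e_0=e-E$, $f_0=f-F$ and $h_0=h-H$. From $[p,q]=c$ we get
\begin{gather*}
[qp,p]=-cp,\qquad [qp,q]=cq,\qquad [p^2,q]=2cp,\qquad [q^2,p]=-2cq,\\
[p^2,q^2]=4cqp+2c^2,
\end{gather*}
so $e_0,f_0,h_0$ satisfy \eqref{rel1} and \eqref{rel2}. Hence $e,f,h$ satisfy
\eqref{rel2} if and only if $E,F,H$ commute with $p$ and $q$. In that case
$E,F,H$ also commute with $e_0,f_0,h_0$. Then $[e,f]-h=[E,F]-H$, and likewise
for the other two relations in \eqref{rel1}.
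\end{proof}

We can now construct the modules. Let $\lambda,c,x,n$ be as in
Theorem~\ref{main}, and let $W(\lambda,c,x)$ have basis
$\{w_{i,j}\mid i,j\in\Z,\ 0\le j\le n\}$. With $w_{i,-1}=w_{i,n+1}=0$, set
\begin{equation}\label{model}
\begin{gathered}
qw_{i,j}=w_{i+1,j},\qquad pw_{i,j}=c(i+x)w_{i-1,j},\qquad Fw_{i,j}=w_{i,j+1},\\
Hw_{i,j}=(n-2j)w_{i,j},\qquad Ew_{i,j}=j(n+1-j)w_{i,j-1}.
\end{gathered}
\end{equation}
Here $p,q$ involve only the first index and satisfy $[p,q]=c$. The operators
$E,F,H$ involve only the second index, on which they act as the usual
$\slt$-triple in dimension $n+1$. By Lemma~\ref{osc}, the substitution
\eqref{subst} makes $W(\lambda,c,x)$ a $U$-module with $z=c$.

\begin{myprop}\label{modules}
The module $W(\lambda,c,x)$ belongs to $\mathcal{N}$. Its support is
$\lambda-x+\Z$, and its nonzero weight spaces have dimension $n+1$. The vectors
$v_{i,j}=f^jw_{i,0}$, where $i\in\Z$ and $0\le j\le n$, form a basis on which
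$U$ acts by \eqref{action}.
\end{myprop}

\begin{proof}
The $w_{i,j}$ are common eigenvectors of $qp$ and $H$, with distinct pairs of
eigenvalues $(c(i+x),n-2j)$. A nonzero submodule therefore contains some
$w_{i,j}$. As $x\notin\Z$, it contains all of them by \eqref{model}, so the
module is simple. By \eqref{subst}, the vector $w_{i,j}$ has weight
$\lambda-i-x-2j$. The first two assertions follow.

Since $f=F-q^2/(2c)$, the difference $v_{i,j}-w_{i,j}$ is a combination of
vectors $w_{i',j'}$ with $j'<j$. Hence the $v_{i,j}$ form a basis. The formulae
for $q$, $z$ and $h$ in \eqref{action} are clear. Those for $p$ and $e$ hold
for $j=0$ by \eqref{subst} and \eqref{model}, and follow for $j\ge1$ from
\[
pf^j=f^jp-jqf^{j-1},\qquad ef^j=f^je+jf^{j-1}(h-j+1).
\]
The formula for $f$ holds by definition if $j<n$. For $j=n$ it is the binomial
expansion of $(f+q^2/(2c))^{n+1}w_{i,0}=F^{n+1}w_{i,0}=0$.
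\end{proof}

\section{Proof of main result}\label{s5}

Throughout this section, $L\in\mathcal{N}$ and $c\in\C$ is the central charge
of $L$.

\begin{mylem}\label{bijective}
The elements $p$ and $q$ act bijectively on $L$.
\end{mylem}

\begin{proof}
Suppose that $p$ is not injective. Taking weight components, we find a nonzero
$u\in L_\mu$ with $pu=0$. Then $p$ kills every $u_i=e^iu$, $i\in\N$. All $u_i$
are nonzero, for otherwise the last nonzero one would be killed by $e$ and $p$,
and $L$ would have a highest weight. The vectors $f^iu_i$ lie in the
finite-dimensional space $L_\mu$, so for some $k\ge1$ and $a_i\in\C$ we have
\begin{equation}\label{dependence}
f^ku_k=\sum_{i<k}a_if^iu_i.
\end{equation}

Let $D=[p,\,\cdot\,]$, a derivation of the algebra of operators on $L$. Since
$pu_i=0$, we have $p^mf^iu_i=D^m(f^i)u_i$ for all $m\in\N$. Moreover,
\[
D(f)=-q,\qquad D^2(f)=-c,\qquad D^3(f)=0.
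\]
Put $d=2$ if $c\neq0$ and $d=1$ if $c=0$, so that $D^{d+1}(f)=0$. In a nonzero
term of the Leibniz expansion of $D^{dk}(f^i)$, each of the $i$ factors is
differentiated at most $d$ times. Thus $D^{dk}(f^i)=0$ for $i<k$, while
$D^{dk}(f^k)$ is a positive integer multiple of $(D^d(f))^k$. Applying $p^{dk}$
to \eqref{dependence} therefore gives
\[
(D^d(f))^ku_k=0.
\]
If $c\neq0$, this reads $c^ku_k=0$, which is false. If $c=0$, it reads
$q^ku_k=0$. In this case $p$ and $q$ commute, so the last nonzero vector among
$u_k,qu_k,q^2u_k,\dots$ is killed by $p$, $q$ and $z$. These elements span an
ideal, so their common kernel is a submodule, hence all of $L$. This contradicts
$L\in\mathcal{N}$.

So $p$ is injective on every module in $\mathcal{N}$. The automorphism of
$\mathcal{S}$ given by $e\leftrightarrow f$, $p\leftrightarrow q$,
$h\mapsto-h$, $z\mapsto-z$ preserves $\mathcal{N}$, so the same holds for $q$.
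Now $pq$ and $qp$ are injective endomorphisms of each weight space, hence
surjective. Therefore $p$ and $q$ are surjective on $L$.
\end{proof}

\begin{mylem}\label{charge}
The central charge $c$ is nonzero.
\end{mylem}

\begin{proof}
If $c=0$, then $p$ commutes with both $e$ and $q$ on $L$, so
\[
[p^{-2}e,\,qp]=p^{-2}[e,q]\,p=\id.
\]
Both $p^{-2}e$ and $qp$ preserve every $L_\mu$. Taking traces gives
$\dim L_\mu=0$ for all $\mu$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{modules}, the formulae \eqref{action} define a module
$B(\lambda,c,x)\cong W(\lambda,c,x)$ in $\mathcal{N}$. Its isomorphism class
determines the parameters: $c$ is the central charge, $\lambda+\frac32$ is the
dimension of a nonzero weight space, and the support $\lambda-x+\Z$ then
determines $x$, because $0\le\re(x)<1$.

It remains to identify $L$. As $c\ne0$, Lemma~\ref{osc} provides an
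$\slt$-triple $(E,F,H)$ on $L$ which commutes with $p$ and $q$. Since $q$ is
invertible,
\[
(q^2E,\ q^{-2}F,\ H)
\]
is again an $\slt$-triple. By \eqref{subst}, the operators $E$, $F$, $H$ shift
weights by $2$, $-2$, $0$, so the new triple preserves each weight space. Take
$\mu\in\supp(L)$. Applying Lemma~\ref{sl2} to $L_\mu$ and cancelling powers of
$q$, we obtain $n\in\N$ and a nonzero $v\in L_\mu$ with
\begin{equation}\label{top}
Hv=nv,\qquad Ev=0,\qquad F^{n+1}v=0.
\end{equation}
Put $\lambda=n-\frac12$ and $x=\lambda-\mu$. Replacing $v$ by $q^kv$, where
$k\in\Z$, preserves \eqref{top} and replaces $\mu$ by $\mu-k$. We may thus
assume that $0\le\re(x)<1$.

By \eqref{subst} we have $p=cq^{-1}(H-h-\frac12)$ on $L$, and so
\begin{equation}\label{paction}
pq^iv=c(i+x)q^{i-1}v\qquad\text{for all }i\in\Z.
\end{equation}
In particular $x\neq0$, since $pv\neq0$. By \eqref{powers}, \eqref{top} and
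\eqref{paction}, the vectors $q^iF^jv$ satisfy the same formulae \eqref{model}
as the $w_{i,j}$. Hence $w_{i,j}\mapsto q^iF^jv$ defines a nonzero homomorphism
$W(\lambda,c,x)\to L$. Both modules are simple, so it is an isomorphism.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Du14}
B.~Dubsky, Classification of simple weight modules with finite-dimensional
weight spaces over the Schr\"odinger algebra, Linear Algebra Appl. 443 (2014)
204--214. Statement numbers refer to arXiv:1309.1346.

\bibitem{Hu72}
J.~E.~Humphreys, Introduction to Lie Algebras and Representation Theory,
Graduate Texts in Mathematics 9, Springer, 1972.

\bibitem{Do97}
V.~K.~Dobrev, H.-D.~Doebner, Ch.~Mrugalla, Lowest weight representations of the
Schr\"odinger algebra and generalized heat/Schr\"odinger equations, Rep. Math.
Phys. 39 (1997) 201--218.

\bibitem{Wu13}
Y.~Wu, L.~Zhu, Simple weight modules for Schr\"odinger algebra, Linear Algebra
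Appl. 438 (2013) 559--563.

\bibitem{Ma00}
O.~Mathieu, Classification of irreducible weight modules, Ann. Inst. Fourier
(Grenoble) 50 (2000) 537--592.

\bibitem{LMZ14}
R.~L\"u, V.~Mazorchuk, K.~Zhao, On simple modules over conformal Galilei
algebras, J. Pure Appl. Algebra 218 (2014) 1885--1899; arXiv:1310.6284.

\bibitem{LLW}
G.~Liu, Y.~Li, K.~Wang, Irreducible weight modules over the Schr\"odinger Lie
algebra in $(n+1)$ dimensional space-time, arXiv:2001.01380.

\bibitem{LZ}
G.~Liu, K.~Zhao, The category of weight modules for symplectic oscillator Lie
algebras, arXiv:1908.04534.

\bibitem{BL18a}
V.~V.~Bavula, T.~Lu, Classification of simple weight modules over the
Schr\"odinger algebra, Canad. Math. Bull. 61 (2018) 16--39.

\bibitem{BL18b}
V.~V.~Bavula, T.~Lu, The universal enveloping algebra $U(\slt\ltimes V_2)$, its
prime spectrum and a classification of its simple weight modules, J. Lie Theory
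28 (2018) 525--560.

\bibitem{FKS03}
P.~Feinsilver, J.~Kocik, R.~Schott, Berezin quantization of the Schr\"odinger
algebra, Infin. Dimens. Anal. Quantum Probab. Relat. Top. 6 (2003) 57--71.

\bibitem{LL24}
G.~Liu, M.~Li, Minimal nilpotent finite $W$-algebra and cuspidal module
category of $\mathfrak{sp}_{2n}$, arXiv:2411.06768.

\end{thebibliography}

\end{document}
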